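\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bFp}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\textnormal{c-Ind}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\DIAG}{\mathcal{DIAG}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{A short proof of Hu's theorem on canonical diagrams for $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
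\maketitle

\noindent\textbf{Abstract} --
Hu attached a canonical diagram to every irreducible smooth mod $p$
representation of $\GL_2(F)$ with a central character, and proved that the
representation is the degree zero homology of this diagram. We give a short
proof of his theorem, including the independence of the diagram from the weight
used to define it. The proof takes place on the Bruhat--Tits tree and needs
neither Hecke operators nor the classification of irreducible representations.
It also identifies the canonical diagram as the smallest subdiagram that
presents the representation.

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field of residue characteristic $p$,
and coefficients lie in an algebraically closed field $\bFp$ of characteristic
$p$. Barthel and Livn\'e \cite{BL} described the irreducible smooth
representations of $\GL_2(F)$ with a central character, apart from one family,
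the supersingular ones. These are known for $F=\Q_p$ by work of Breuil
\cite{Br}. For other fields, the main source of examples is the theory of
diagrams (\cite{Pa1}, \cite{BP}). Hu \cite{Hu} showed that this theory accounts
for every irreducible representation: each one can be rebuilt from a canonical
diagram that it contains. This article gives a simpler proof of his result.

\medskip
The statement requires some notation. Let $\cO$ be the valuation ring of $F$,
with maximal ideal $\p=\varpi\cO$, and put
\[
G=\GL_2(F),\qquad K=\GL_2(\cO),\qquad
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad
P^+=\begin{pmatrix}\cO\setminus\{0\}&\cO\\0&1\end{pmatrix}.
\]
We write $Z$ for the centre of $G$, $I\subset K$ for the upper Iwahori subgroup,
$I_1$ for its pro-$p$ Sylow subgroup, and $N=IZ\sqcup IZ\Pi$ for its normalizer.
A \emph{weight} is an irreducible smooth representation of $KZ$ on which $Z$
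acts by a character. Diagrams and the functor $H_0$ are recalled in
\S\ref{ss-diagrams}.

Let $\pi$ be a smooth representation of $G$ with a central character. For a
$KZ$-stable subspace $W\subseteq\pi$, let $I^+(W,\pi)$ be the span of $P^+W$,
and set
\begin{gather*}
I^-(W,\pi)=\Pi\, I^+(W,\pi),\qquad D_1(W,\pi)=I^+(W,\pi)\cap I^-(W,\pi),\\
D_0(W,\pi)=\sum_{k\in K}kD_1(W,\pi),\qquad
D(W,\pi)=\bigl(D_0(W,\pi),D_1(W,\pi),\can\bigr),
\end{gather*}
where $\can$ is the inclusion. This is a subdiagram of
$\cK(\pi)=(\pi|_{KZ},\pi|_N,\mathrm{id})$. Here is Hu's theorem
\cite[Theorems 1.1, 3.21, 3.22 and Corollary 3.17]{Hu}.

\begin{thm}[Proposition \ref{prop-indep}, Theorem \ref{thm-main} and
Corollary \ref{cor-hom}]\label{thm-intro}
Let $\pi$ be an irreducible smooth representation of $G$ with a central
character.

\textup{(i)} The diagram $D(\pi):=D(\sigma,\pi)$ is the same for all weights
$\sigma\subseteq\pi$.

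\textup{(ii)} The natural map $H_0(D(\pi))\to\pi$ is an isomorphism.

\textup{(iii)} For every smooth representation $\pi'$ of $G$, restriction is a
bijection
\[\Hom_G(\pi,\pi')\xrightarrow{\ \sim\ }\Hom_{\DIAG}(D(\pi),\cK(\pi')).\]
If $\pi'$ is irreducible with a central character, then $\pi\cong\pi'$ exactly
when $D(\pi)\cong D(\pi')$.
\end{thm}

There is no restriction on $p$ or on the characteristic of $F$, and $\pi$ need
not be admissible. The same lemmas give the following complements. Parts (ii)
and (iii) are also due to Hu \cite[Theorems 1.2(i) and 1.3(i)--(iv)]{Hu}; we have
not seen (i) stated before.

\begin{thm}[Corollary \ref{cor-min}, Proposition \ref{prop-inv} and Theorem
\ref{thm-finite}]
Let $\pi$ be as above.

\textup{(i)} $D(\pi)$ is the smallest subdiagram $E$ of $\cK(\pi)$ for which
$H_0(E)\to\pi$ is an isomorphism.

\textup{(ii)} $\pi^{I_1}\subseteq D_1(\pi)$.

\textup{(iii)} $D_1(\pi)$ is finite-dimensional if and only if $\pi$ has a
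finite presentation, if and only if $\pi$ has a standard presentation. In that
case $\pi$ is admissible.
\end{thm}

We do not revisit the other results of \cite{Hu}, such as the computation of
$D(\pi)$ in special cases.

\medskip
The only proof of Theorem \ref{thm-intro} that we know in the literature is the
original one. It first factors $\cInd_{KZ}^G\sigma\to\pi$ through the cokernel
of a polynomial in the Hecke operator. It then filters $\pi$ by a level function
and follows the level under a second operator $S$. Part (i) is deduced from the
inclusion $\pi^{I_1}\subseteq D_1(\sigma,\pi)$. The proof of that inclusion
relies on the classification of \cite{BL} for non-supersingular $\pi$, and on a
nilpotence result of Pa\v{s}k\=unas \cite{Pa2} for supersingular $\pi$. Finally
(iii) is proved by two inductions, on the level and on the length of group
elements, and (ii) is deduced from (iii). Xu \cite{Xu} carried part of this
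method over to $U(2,1)$.

We replace these steps by two observations. For (ii), view a relation among
translates of a subspace as a chain on the tree with sum zero. Such a chain is
the boundary of its partial sums over half-trees, and these partial sums lie in
translates of $D_1$. For (i), an extremal vertex of a single nonzero relation
shows that $\sigma$ is contained in the sum of its translates at the vertices of
a half-tree other than the root. By iteration $\sigma$ can be pushed arbitrarily
deep into that half-tree, and this forces $\sigma\subseteq I^+(W,\pi)$ for every
$W$ generating $\pi$.

Several ingredients are borrowed. The partial sum attached to the standard edge
is, up to sign, Hu's map $\Phi_\sigma$, and Lemma \ref{lem-flux}(i) is his
Lemma 3.11. We use this map at all edges at once, through the usual contraction
of a tree. Lemma \ref{lem-weight} can be extracted from
\cite[Proposition 2.5 and Corollary 2.11]{Hu}; what is new is its direct proof
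and its use for (i). The spaces $I^+(W,\pi)$, and arguments on extremal vertices
of a support, appear in Colmez's treatment of standard presentations \cite{Co}.
The contraction by $P^+$ in Lemma \ref{lem-nakayama} is of the kind used by
Schneider and Vign\'eras \cite{SV} for generating $P^+$-subrepresentations. All
these ingredients are proved below.

\medskip
We end with the remaining conventions. Representations are smooth, and $\pi$
always denotes a representation of $G$ with a central character. For
$A\subseteq G$ and $M\subseteq\pi$, we write $\langle A\cdot M\rangle$ for the
span of $AM$. Every nonzero $KZ$-stable subspace of $\pi$ contains a weight,
since $K$-orbits are finite. In $\cInd_{KZ}^GW$, the symbol $[g,v]$ denotes the
function supported on $KZg^{-1}$ whose value at $g^{-1}$ is $v$.

Besides the definition of the tree and Frobenius reciprocity, the proof of
Theorem \ref{thm-intro} uses two classical facts
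\cite[Lemmas 3(1) and 2]{BL}.
\begin{itemize}
\item[(F1)] A nonzero smooth $\bFp$-representation of a pro-$p$ group has a
nonzero fixed vector.
\item[(F2)] If $\sigma$ is a weight, then $\sigma^{I_1}$ is a line.
\end{itemize}

\section{Reminders}

Nothing in this section is new.

\subsection{The tree of $G$}

Let $X$ be the set of vertices of the Bruhat--Tits tree, that is, of homothety
classes of lattices in $F^2$, and let $d$ be its distance \cite[II.1]{Se}. Put
$o=[\cO^2]$ and $o'=\Pi o=[\cO\oplus\p]$. The group $G$ is transitive on
oriented edges. The stabilizers of $o$, of the oriented edge $e_0=(o,o')$ and of
the unoriented edge $\{o,o'\}$ are $KZ$, $IZ$ and $N$.

For an oriented edge $e=(x,y)$, let $X_e$ be the half-tree of vertices closer to
$x$ than to $y$. Put $X^+=X_{(o,o')}$ and $X^-=X_{(o',o)}$. These two sets are
preserved by $IZ$ and exchanged by $\Pi$. An element $k\in K\setminus I$ fixes
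$o$ and moves $o'$, so
\begin{equation}\label{eq-k}
kX^-\subseteq X^+\setminus\{o\}\qquad(k\in K\setminus I).
\end{equation}

A vertex at distance $n\geq1$ from $o$ is the class of a unique lattice
$L\subset\cO^2$ with $\cO^2/L\cong\cO/\p^n$. It lies in $X^+$ exactly when
$L\not\subseteq\cO\oplus\p$, that is, when $L=\smatr{\varpi^n}{b}{0}{1}\cO^2$
for some $b\in\cO$. For $n\geq0$, let $P_n^+$ be the set of
$\smatr ab01\in P^+$ with $a\in\p^n$. Then
\begin{equation}\label{eq-P}
P_n^+o=\{x\in X^+ : d(o,x)\geq n\},\qquad P_m^+P_n^+\subseteq P_{m+n}^+ .
\end{equation}

Let $W\subseteq\pi$ be $KZ$-stable. For $x=go$ the space $W_x=gW$ depends only
on $x$. For $Y\subseteq X$ put $W(Y)=\sum_{x\in Y}W_x$, so that $gW(Y)=W(gY)$.
By \eqref{eq-P},
\begin{equation}\label{eq-I}
I^{\pm}(W,\pi)=W(X^{\pm}),\qquad
\langle P_1^+\cdot W\rangle=W(X^+\setminus\{o\}).
\end{equation}
In particular $D_1(W,\pi)$ is stable under $N$.

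\subsection{Diagrams and chains}\label{ss-diagrams}

Following \cite{Pa1}, a \emph{diagram} $D=(D_0,D_1,r)$ consists of
representations $D_0$ of $KZ$ and $D_1$ of $N$, together with an $IZ$-map
$r:D_1\to D_0$. Morphisms are pairs of equivariant maps compatible with $r$, and
the category is denoted $\DIAG$. The representation $H_0(D)$ is the quotient of
$\cInd_{KZ}^GD_0$ by the $G$-subrepresentation generated by the elements
\begin{equation}\label{eq-rel}
[1,r(v)]-[\Pi,r(\Pi^{-1}v)]\qquad(v\in D_1).
\end{equation}

For a $KZ$-stable $W\subseteq\pi$, the map $[g,v]\mapsto gv\otimes go$
identifies $\cInd_{KZ}^GW$ with the space of finite sums
\[
C(W)=\Bigl\{f=\sum_{x\in X}f_x\otimes x\ :\ f_x\in W_x\Bigr\}
\subseteq\pi\otimes\bFp[X],
\]
on which $G$ acts diagonally. The natural map to $\pi$ becomes
$f\mapsto\sum_xf_x$. Its kernel is denoted $R(W,\pi)$.

A \emph{subdiagram} $E=(E_0,E_1,\can)$ of $\cK(\pi)$ is given by a $KZ$-stable
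$E_0\subseteq\pi$ and an $N$-stable $E_1\subseteq E_0$. The element
\eqref{eq-rel} then becomes $v\otimes(o-o')$. Hence $H_0(E)=C(E_0)/B(E)$, where
$B(E)\subseteq R(E_0,\pi)$ is spanned by the chains
\begin{equation}\label{eq-B}
gv\otimes(go-go')\qquad(g\in G,\ v\in E_1).
\end{equation}
Summation induces the natural map $\theta_E:H_0(E)\to\pi$. It is surjective
exactly when $E_0$ generates $\pi$, and injective exactly when
$B(E)=R(E_0,\pi)$.

\subsection{The compact induction of a weight}

The next lemma is contained in \cite{BL}. We include a proof.

\begin{lem}\label{lem-red}
For a weight $\sigma$, the representation $\cInd_{KZ}^G\sigma$ is neither
admissible nor irreducible. Consequently, if $\pi$ is irreducible or admissible,
then $R(\sigma,\pi)\neq0$ for every weight $\sigma\subseteq\pi$.
\end{lem}

\begin{proof}
By (F1), every sphere centred at $o$ supports a nonzero $I_1$-fixed element of
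$\cInd_{KZ}^G\sigma$. So the space of $I_1$-invariants is infinite-dimensional.

By (F2) for the dual weight, there are a linear form $\ell\neq0$ on $\sigma$ and
a character $\chi$ of $IZ/I_1$ with $\ell(hv)=\chi(h)\ell(v)$ for $h\in IZ$. Let
$P$ be the upper triangular subgroup of $G$. Extend $\chi|_{P\cap KZ}$ to a
character $\chi$ of $P$ that is trivial on $\smatr1F01$ and on
$\smatr{\varpi}001$. As $G=PK$, sending $v$ to the function
$bk\mapsto\chi(b)\ell(kv)$ defines a nonzero $KZ$-map $\sigma\to\Ind_P^G\chi$.
We obtain a nonzero $G$-map $\cInd_{KZ}^G\sigma\to\Ind_P^G\chi$. Since
$P\backslash G/I_1$ has two elements, the $I_1$-invariants of the target have
dimension at most $2$. The kernel is therefore nonzero and proper.
\end{proof}

\section{The canonical diagram}

Each of the two observations of the introduction occupies one part of
\S\ref{ss-prelim}. Theorem \ref{thm-intro} is deduced in \S\ref{sss-def}.

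\subsection{Preliminaries}\label{ss-prelim}

\subsubsection{Sums over half-trees}

Let $W\subseteq\pi$ be $KZ$-stable. For $f\in C(W)$ and an oriented edge $e$,
put
\[\Phi_e(f)=\sum_{x\in X_e}f_x\in W(X_e).\]
We have $\Phi_{ge}(gf)=g\Phi_e(f)$. If $f\in R(W,\pi)$, then
$\Phi_{(y,x)}(f)=-\Phi_{(x,y)}(f)$, and this vector vanishes unless the edge
$\{x,y\}$ separates two vertices of the support of $f$. So only finitely many
$\Phi_e(f)$ are nonzero.

\begin{lem}\label{lem-flux}
\textup{(i)} For $g\in G$ we have $\Phi_{ge_0}(R(W,\pi))=gD_1(W,\pi)$.

\textup{(ii)} Every $f\in R(W,\pi)$ satisfies
\[f=\sum_{\{x,y\}}\Phi_{(x,y)}(f)\otimes(x-y),\]
where the sum runs over the unoriented edges.
\end{lem}

\begin{proof}
(i) We may take $g=1$. For $f\in R(W,\pi)$, the vector
$\Phi_{(o,o')}(f)=-\Phi_{(o',o)}(f)$ lies in $W(X^+)\cap W(X^-)$. Conversely, a
vector $v$ in this intersection is the sum of the components of a chain $f^+$
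supported on $X^+$, and also of a chain $f^-$ supported on $X^-$. Then
$f^+-f^-\in R(W,\pi)$ and $\Phi_{e_0}(f^+-f^-)=v$.

(ii) Each term is independent of the orientation chosen. The half-trees
$X_{(y,x)}$, for $y$ adjacent to $x$, partition $X\setminus\{x\}$. Hence
\[f_x=-\sum_y\Phi_{(y,x)}(f)=\sum_y\Phi_{(x,y)}(f),\]
which is the component at $x$ of the right-hand side.
\end{proof}

\begin{prop}\label{prop-crit}
For a subdiagram $E$ of $\cK(\pi)$, the map $\theta_E$ is injective if and only
if $D_1(E_0,\pi)\subseteq E_1$.
\end{prop}

\begin{proof}
Suppose that the inclusion holds, and let $f\in R(E_0,\pi)$. By Lemma
\ref{lem-flux}(i), every term in the formula of Lemma \ref{lem-flux}(ii) has the
form \eqref{eq-B}. Thus $f\in B(E)$.

Conversely, $\Phi_{e_0}$ sends the chain \eqref{eq-B} to $\pm gv\in E_1$ if
$g\in N$, and to $0$ otherwise. So if $R(E_0,\pi)=B(E)$, then
$D_1(E_0,\pi)=\Phi_{e_0}(B(E))\subseteq E_1$.
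\end{proof}

\subsubsection{Pushing a weight into a half-tree}

\begin{lem}\label{lem-weight}
Let $\sigma\subseteq\pi$ be a weight with $R(\sigma,\pi)\neq0$. Then
\[\sigma\cap D_1(\sigma,\pi)\neq0\qquad\text{and}\qquad
\sigma\subseteq\langle P_1^+\cdot\sigma\rangle.\]
\end{lem}

\begin{proof}
Take $f\neq0$ in $R(\sigma,\pi)$; its support has at least two vertices. Let $x$
be one that is farthest from $o$, and let $y$ be the neighbour of $x$ in the
direction of $o$. Then $x$ is the only vertex of the support in $X_{(x,y)}$.
After translating $f$, we may assume $(x,y)=e_0$. Now $f_o=\Phi_{e_0}(f)$ is a
nonzero vector of $M:=\sigma\cap D_1(\sigma,\pi)$.

Put $M'=\sum_{k\in K\setminus I}kM$. Both $M$ and $M'$ are nonzero $I$-stable
subspaces of $\sigma$. By (F1) and (F2), both contain a generator $v_0$ of the
line $\sigma^{I_1}$. It follows that $kv_0\in M'$ for all $k\in K$: use
$v_0\in M'$ if $k\in I$, and $v_0\in M$ if $k\notin I$. As $\sigma$ is
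irreducible, $M'=\sigma$. Finally $M\subseteq\sigma(X^-)$, so \eqref{eq-k} and
\eqref{eq-I} give $M'\subseteq\langle P_1^+\cdot\sigma\rangle$.
\end{proof}

The next statement is a form of Nakayama's lemma.

\begin{lem}\label{lem-nakayama}
Let $W$ be a $KZ$-stable subspace generating $\pi$. If a finite-dimensional
subspace $M\subseteq\pi$ satisfies
$M\subseteq I^+(W,\pi)+\langle P_1^+\cdot M\rangle$, then
$M\subseteq I^+(W,\pi)$.
\end{lem}

\begin{proof}
Since $I^+(W,\pi)$ is $P^+$-stable, iterating the hypothesis gives
$M\subseteq I^+(W,\pi)+\langle P_n^+\cdot M\rangle$ for all $n\geq1$. Choose $n$
such that $M\subseteq W(Y)$, where $Y$ is the ball of radius $n$ around $o$. For
$g\in P_n^+$, the vertex $go$ is at distance at least $n+1$ from $X^-$ by
\eqref{eq-P}. Hence $gY\subseteq X^+$ and $gM\subseteq I^+(W,\pi)$.
\end{proof}

\begin{cor}\label{cor-incl}
Let $\sigma\subseteq\pi$ be a weight with $R(\sigma,\pi)\neq0$, and let $W$ be a
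$KZ$-stable subspace generating $\pi$. Then
$I^+(\sigma,\pi)\subseteq I^+(W,\pi)$ and $D_1(\sigma,\pi)\subseteq D_1(W,\pi)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem-weight}, Lemma \ref{lem-nakayama} applies to $M=\sigma$ and
gives $\sigma\subseteq I^+(W,\pi)$. Apply $P^+$, and then $\Pi$.
\end{proof}

\subsection{The canonical diagram of an irreducible representation}

\subsubsection{Definition and main theorem}\label{sss-def}

Let $\pi$ be irreducible. By Lemma \ref{lem-red}, every weight
$\sigma\subseteq\pi$ satisfies
\begin{equation}\tag{$*$}\label{star}
\sigma\text{ generates }\pi\quad\text{and}\quad R(\sigma,\pi)\neq0.
\end{equation}

\begin{prop}\label{prop-indep}
The space $I^+(\sigma,\pi)$, and hence the diagram $D(\sigma,\pi)$, does not
depend on the weight $\sigma\subseteq\pi$.
\end{prop}

\begin{proof}
Given two weights, apply Corollary \ref{cor-incl} to them in both orders.
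\end{proof}

\begin{defn}[Hu]
This diagram is the \emph{canonical diagram} of $\pi$. We write it as
$D(\pi)=(D_0(\pi),D_1(\pi),\can)$.
\end{defn}

\begin{thm}\label{thm-main}
The natural map $\theta_{D(\pi)}:H_0(D(\pi))\to\pi$ is an isomorphism.
\end{thm}

\begin{proof}
Fix a weight $\sigma\subseteq\pi$. We claim that
\[\sigma\subseteq D_0(\pi)\subseteq I^+(\sigma,\pi).\]
The first inclusion holds because $\sigma$ is irreducible and meets $D_1(\pi)$
nontrivially (Lemma \ref{lem-weight}). For the second, let $k\in K$. If
$k\in I$, then $kD_1(\pi)=D_1(\pi)\subseteq\sigma(X^+)$. Otherwise
$kD_1(\pi)\subseteq\sigma(kX^-)\subseteq\sigma(X^+)$ by \eqref{eq-k}.

By the claim, $D_0(\pi)$ generates $\pi$, so the map is surjective. Applying
$P^+$ to the claim gives $I^+(D_0(\pi),\pi)=I^+(\sigma,\pi)$, whence
$D_1(D_0(\pi),\pi)=D_1(\pi)$. So the map is injective by Proposition
\ref{prop-crit}.
\end{proof}

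\begin{cor}\label{cor-hom}
For every smooth representation $\pi'$ of $G$, restriction is a bijection from
$\Hom_G(\pi,\pi')$ to $\Hom_{\DIAG}(D(\pi),\cK(\pi'))$. If $\pi'$ is irreducible
with a central character, then $\pi\cong\pi'$ if and only if
$D(\pi)\cong D(\pi')$.
\end{cor}

\begin{proof}
A morphism $D(\pi)\to\cK(\pi')$ is a $KZ$-map $\varphi:D_0(\pi)\to\pi'$ whose
restriction to $D_1(\pi)$ commutes with $\Pi$. By Frobenius reciprocity, such
maps correspond to the $G$-maps $\cInd_{KZ}^GD_0(\pi)\to\pi'$ that kill the
elements \eqref{eq-rel}. By Theorem \ref{thm-main}, these are the $G$-maps
$\pi\to\pi'$.

An isomorphism $\pi\to\pi'$ takes a weight to a weight, and so takes $D(\pi)$ to
$D(\pi')$ by Proposition \ref{prop-indep}. For the converse, apply $H_0$ and
Theorem \ref{thm-main}.
\end{proof}

This completes the proof of Theorem \ref{thm-intro}.

\subsubsection{Two further properties}

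We keep $\pi$ irreducible.

\begin{cor}\label{cor-min}
If $E$ is a subdiagram of $\cK(\pi)$ and $\theta_E$ is an isomorphism, then $E$
contains $D(\pi)$.
\end{cor}

\begin{proof}
Since $E_0$ generates $\pi$, Corollary \ref{cor-incl} and Proposition
\ref{prop-crit} give $D_1(\pi)\subseteq D_1(E_0,\pi)\subseteq E_1$. Therefore
$D_0(\pi)\subseteq E_0$ as well.
\end{proof}

The following inclusion is an input to the proof in \cite{Hu}. Here it comes
afterwards.

\begin{prop}\label{prop-inv}
We have $\pi^{I_1}\subseteq D_1(\pi)$.
\end{prop}

\begin{proof}
Fix a weight $\sigma\subseteq\pi$. As $I/I_1$ is abelian of order prime to $p$,
it suffices to treat an eigenvector $v\in\pi^{I_1}$ of $I$. The space $M$
spanned by $v$ and $\Pi v$ is stable under $\Pi$, because $\Pi^2\in Z$.

The cosets in $K/I$ are represented by $1$ and the matrices $k_b=\smatr b110$,
where $b$ runs through representatives of $\cO/\p$. So $\langle K\cdot v\rangle$
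is spanned by $v$ and the $k_bv$. It contains a weight $\tau$, and
$\tau\subseteq I^+(\sigma,\pi)$ by Lemma \ref{lem-red} and Corollary
\ref{cor-incl}. Expand a nonzero vector of $\tau$ in this spanning family. After
translating by an element of $K$ and rescaling, we may assume that the
coefficient of $v$ is $1$, so that
\[v+\sum_bc_bk_bv\in\tau\qquad(c_b\in\bFp).\]
Since $k_b\Pi=\smatr{\varpi}{b}01\in P_1^+$, this gives
$v\in I^+(\sigma,\pi)+\langle P_1^+\cdot M\rangle$. The same holds for $\Pi v$,
which is also an eigenvector of $I$ in $\pi^{I_1}$. By Lemma \ref{lem-nakayama},
$M\subseteq I^+(\sigma,\pi)$. Then also $M=\Pi M\subseteq I^-(\sigma,\pi)$.
\end{proof}

\subsection{The canonical diagram of a proper quotient of $\cInd_{KZ}^G\sigma$}

Hu also proves $H_0(D(\sigma,\pi))\cong\pi$ when $\pi$ is any nonzero quotient
of $\cInd_{KZ}^G\sigma$ by a nonzero subrepresentation \cite[\S3.3]{Hu}. This
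hypothesis is exactly \eqref{star}, so our proof covers it too.

\begin{prop}
Let $\sigma\subseteq\pi$ be a weight satisfying \eqref{star}, with $\pi$ not
necessarily irreducible. Then $D(\sigma,\pi)$ is the smallest subdiagram $E$ of
$\cK(\pi)$ such that $\theta_E$ is an isomorphism. In particular, it is the same
for all weights satisfying \eqref{star}. If $\pi$ is admissible, then
$\pi^{I_1}\subseteq D_1(\sigma,\pi)$.
\end{prop}

\begin{proof}
The proofs of Theorem \ref{thm-main} and Corollary \ref{cor-min}, read with
$D(\sigma,\pi)$ in place of $D(\pi)$, use only \eqref{star}. The proof of
Proposition \ref{prop-inv} also uses $R(\tau,\pi)\neq0$ for all weights
$\tau\subseteq\pi$. For admissible $\pi$ this holds by Lemma \ref{lem-red}.
\end{proof}

\section{The finiteness condition}

Let $W$ be a finite-dimensional $KZ$-stable subspace generating $\pi$. The
presentation $\cInd_{KZ}^GW\to\pi$ is \emph{finite} if $R(W,\pi)$ is a finitely
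generated $\bFp[G]$-module. It is \emph{standard} if $R(W,\pi)$ is generated by
the chains $v\otimes(o-o')$ with $v\in W\cap\Pi W$. The latter notion is
Colmez's \cite{Co}, in the form given in \cite[\S4.1.2]{Hu}.

\begin{thm}\label{thm-finite}
For irreducible $\pi$, the following are equivalent:

\textup{(i)} $D_1(\pi)$ is finite-dimensional;

\textup{(ii)} $\pi$ has a standard presentation;

\textup{(iii)} $\pi$ has a finite presentation.

\noindent They imply that $\pi$ is admissible.
\end{thm}

\begin{proof}
If (i) holds, then $W=D_0(\pi)$ is finite-dimensional and
$D_1(\pi)\subseteq W\cap\Pi W$. The presentation by $W$ is standard by Theorem
\ref{thm-main}. Clearly (ii) implies (iii).

Assume (iii), and let $f_1,\dots,f_m$ generate $R(W,\pi)$. By Lemma
\ref{lem-flux}(i), the space $D_1(W,\pi)$ is spanned by the vectors
\[\Phi_{e_0}(gf_i)=g\,\Phi_{g^{-1}e_0}(f_i)\qquad(g\in G,\ 1\leq i\leq m).\]
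Only finitely many pairs $(e,i)$ have $\Phi_e(f_i)\neq0$, and for each $e$ the
elements $g$ with $g^{-1}e_0=e$ form one coset $IZg$. So $D_1(W,\pi)$ is spanned
by finitely many $IZ$-orbits. Each spans a finite-dimensional space, since $\pi$
is smooth and has a central character. As $D_1(\pi)\subseteq D_1(W,\pi)$ by
Corollary \ref{cor-incl}, we obtain (i).

Finally, (i) and Proposition \ref{prop-inv} show that $\pi^{I_1}$ is
finite-dimensional. A smooth representation of $G$ with this property is
admissible \cite[Theorem 6.3.2]{Pa1}.
\end{proof}

\end{document}
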